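\documentclass[10pt,twocolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{sigmodel}{Signal Model}
\newcommand{\xhat}{\hat{x}}
\newcommand{\Nhat}{\hat{N}}
\newcommand{\tT}{\tilde{T}}
\newcommand{\tDelta}{\tilde{\Delta}}
\newcommand{\Tdet}{\tilde{T}_{\mathrm{det}}}
\newcommand{\xdet}{\hat{x}_{\mathrm{det}}}
\newcommand{\xinit}{\hat{x}_{\mathrm{init}}}
\newcommand{\xres}{\hat{x}_{\mathrm{CSres}}}
\newcommand{\adel}{\alpha_{del}}
\newcommand{\LS}{\mathrm{LS}}
\newcommand{\add}{\mathcal{A}}
\newcommand{\rem}{\mathcal{R}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{LS-CS Stability: A Short Proof by Diagonal Dominance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the stability of LS-CS, Vaswani's recursive algorithm for recovering a sequence of sparse signals from noisy linear measurements. Her main theorem gives time-invariant bounds on the misses and extras in the support estimate, and shows that both vanish within a fixed delay of each support addition. We give a short, self-contained proof with the same hypotheses and constants. The key observation is that one of the hypotheses forces diagonal dominance on sparse sets. A single elementary inequality then bounds every entry of the Dantzig selector error and of the least squares error. No restricted isometry error bound is needed, and new coefficients need not be detected one at a time. Several of the original hypotheses turn out to be unnecessary. We also correct the statement in one boundary case, where two of its conclusions conflict.
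\end{abstract}

\section{Introduction}
Suppose that a sparse signal changes over time, that its support changes slowly, and that at each time we see only a few noisy linear measurements of it. The LS-CS algorithm of Vaswani \cite{lscs} fits the measurements by least squares (LS) on the previous support estimate. It applies compressed sensing (CS), in the form of the Dantzig selector \cite{dantzig}, to the residual, and then updates the support by thresholding. Since each estimate is fed back, errors could accumulate. The main result of \cite{lscs}, Theorem 2 there, gives conditions under which they do not.

The proof in \cite{lscs} has three layers. It first adapts the restricted isometry analysis of \cite{dantzig}, quoting Lemma 3.1 of that paper, to bound the $\ell_2$ error of CS on the residual. It then derives three lemmas on detection and deletion. Finally it runs an induction through six claims, four of which have inductions of their own. Because the $\ell_2$ bound grows with the undetected coefficients, these have to be detected in decreasing order, one per time step, while the rest are protected from deletion.

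Our starting point is that {\em the hypotheses already imply an entrywise error bound that does not depend on the undetected coefficients.} So, as long as the support estimate is not too large, every coefficient above a fixed level is detected and kept, whether or not it was known before. It only remains to count false detections. The whole proof is in Appendices \ref{app_err}--\ref{app_thm} and quotes no result from \cite{lscs} or from CS theory.

Later stability results \cite{allerton,stab11,zhan} treat models whose support changes at every time, and also the modified-CS algorithm. They too start from $\ell_2$ bounds based on restricted isometry. Of these, \cite{zhan} is the closest to our argument: it bounds the misses of modified-CS by the number of small coefficients. We know of no other proof of the theorem of \cite{lscs} itself.

The static tools that we use are not new. Lounici \cite{lounici} bounded the $\ell_\infty$ error of the Dantzig selector and used this for thresholding, under a mutual coherence condition that is not assumed here. More general bounds of this kind are in \cite{yezhang,jn}. We take cumulative coherence from Tropp \cite{greed}; it is applied to the Dantzig selector in \cite{lichen}. Examining the largest entry of a vector is the classical way to use diagonal dominance, e.g.\ \cite{varah}, and the feasibility and cone inequalities are those of \cite{dantzig}. Our contribution is to notice that these tools apply under the hypotheses of \cite{lscs}, and that they remove most of the induction.

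We recall the algorithm in Sec.~\ref{sec_algo} and bound its entrywise errors in Sec.~\ref{sec_err}. The stability theorem is stated and discussed in Sec.~\ref{sec_stab}, and Sec.~\ref{sec_conc} concludes.

\subsection{Notation}
We mostly keep the notation of \cite{lscs}. A prime denotes transpose, $A_i$ is column $i$ of $A$, and $v_U$, $A_U$ are the entries or columns indexed by a set $U$. The norm of an empty vector is zero, and $\|A\|_1=\max_i\|A_i\|_1$.

As in \cite{decodinglp}, $\delta_S$ is the maximum of $\|A_U'A_U-I\|_2$ over $|U|\le S$, and $\theta_{S,S'}$ is the least constant such that
\begin{equation}
|c_1'A_U'A_Vc_2|\le\theta_{S,S'}\|c_1\|_2\|c_2\|_2
\label{theta}
\end{equation}
for all $c_1,c_2$ and all disjoint $U,V$ with $|U|\le S$, $|V|\le S'$. Both are non-decreasing in their indices. The cumulative coherence is
\[
\mu_1(K):=\max_i\ \max_{J\not\ni i,\ |J|\le K}\ \sum_{l\in J}|A_i'A_l|.
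\]

\subsection{Problem Definition}
At each time $t\ge1$ we observe
\[
y_t=Ax_t+w_t,
\]
where $A$ is a real $n\times m$ matrix with columns of unit $\ell_2$ norm, $x_t$ has support $N_t$, and $w_t$ is noise. The estimates of $x_t$ and $N_t$ are $\xhat_t$ and $\Nhat_t$. We drop $t$ when it is clear.

\begin{definition}[Support errors]
Let $T:=\Nhat_{t-1}$, $\Delta:=N_t\setminus T$ and $\Delta_e:=T\setminus N_t$. Similarly, let $\tT:=\Nhat_t$, with misses $\tDelta:=N_t\setminus\tT$ and extras $\tDelta_e:=\tT\setminus N_t$.
\end{definition}

\section{The LS-CS Algorithm}
\label{sec_algo}
Write $\LS(U)$ for the vector that equals $(A_U'A_U)^{-1}A_U'y_t$ on $U$ and is zero elsewhere. The algorithm has parameters $\lambda>0$ and $\alpha,\adel\ge0$. Given $\Nhat_0$, it does the following at each $t\ge1$.
\begin{enumerate}
\item {\em Initial LS.} Set $\xinit:=\LS(T)$ and $\tilde y:=y_t-A\xinit$.
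\item {\em CS-residual.} Let $\hat\beta$ be any solution of\footnote{The constraint is printed with a strict inequality in \cite{lscs}. We use the closed one, as do \cite{dantzig} and the proofs in \cite{lscs}, so that a minimizer exists.}
\begin{equation}
\min_\zeta\|\zeta\|_1\ \text{ s.t. }\ \|A'(\tilde y-A\zeta)\|_\infty\le\lambda,
\label{ds}
\end{equation}
and set $\xres:=\xinit+\hat\beta$.
\item {\em Detection and LS.} Set
\[
\Tdet:=T\cup\{i:|(\xres)_i|>\alpha\}
\]
and $\xdet:=\LS(\Tdet)$.
\item {\em Deletion and LS.} Set
\begin{equation}
\Nhat_t=\tT:=\{i:|(\xdet)_i|>\adel\}\subseteq\Tdet
\label{del}
\end{equation}
and $\xhat_t:=\LS(\tT)$.
\end{enumerate}
A {\em false detection} at time $t$ is an element of $\Tdet\setminus(T\cup N_t)$.

\section{Bounding CS-residual and LS Errors}
\label{sec_err}
In this section, and in Lemma \ref{onestep} below, we fix a time and an integer $K\ge1$ and assume that
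\begin{equation}
\mu_1(K)\le1/11,\qquad \|A'w\|_\infty\le\lambda.
\label{standing}
\end{equation}
We will see that the hypotheses of the stability theorem imply (\ref{standing}). Everything rests on the following inequality.

\begin{lemma}[Largest entry]
\label{peak}
If $\|v\|_1\le2K\|v\|_\infty$ and $|v_i|=\|v\|_\infty$, then $\|v\|_\infty\le1.4\,|A_i'Av|$.
\end{lemma}

In particular, any $K$ columns of $A$ are linearly independent, so $\LS(U)$ is well defined for $|U|\le K$. Applying the lemma to the two error vectors gives the next result.

\begin{lemma}[Entrywise error bounds]
\label{errs}
\mbox{}
\begin{enumerate}
\item If $|T\cup N|\le K$, then $\|x-\xres\|_\infty\le2.8\lambda$.
\item If $|U\cup N|\le K$, then
\[
\|x-\LS(U)\|_\infty\le\max(1.4\lambda,\ \|x_{N\setminus U}\|_\infty).
\]
\end{enumerate}
\end{lemma}

Both lemmas are proved in Appendix \ref{app_err}. {\em Notice that $x_\Delta$ does not appear in the first bound.}

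\section{LS-CS Stability}
\label{sec_stab}
We now recall the signal model of \cite{lscs}, describe what one iteration does to the support, and state the theorem.

\subsection{Signal Model}
Let $S_a\le S_0$ and $r\le d$ be positive integers, and let $M,a_1,\dots,a_m>0$. Period $j\ge1$ begins at $t_j:=1+(j-1)d$. For $1\le k\le d$, we call time $t_j+k-1$ {\em step $k$} of that period.

\begin{sigmodel}
\label{model}
\mbox{}
\begin{enumerate}
\item {\em Initialization.} The vector $x_0$ has $S_0-S_a$ nonzero entries, each of magnitude $M$.
\item {\em Addition.} At step 1 of period $j$, a set $\add=\add(j)$ of $S_a$ indices joins the support. At step $k$, coefficient $l\in\add$ has magnitude $\min(M,ka_l)$.
\item {\em Removal.} A set $\rem=\rem(j)$ of $S_a$ support indices, disjoint from $\add(j)$, decreases linearly in magnitude during the last $r$ steps and reaches zero at step $d$.
\item All other coefficients stay constant during the period.
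\end{enumerate}
\end{sigmodel}

The support size is thus $S_0$ at steps $1,\dots,d-1$ and $S_0-S_a$ at step $d$. Put $M_{\min}:=\min(M,d\min_l a_l)$. Until it is removed, a decreasing coefficient has magnitude at least $M_{\min}/r$.\footnote{In \cite{lscs} the rate of decrease is given as $\min(M,da_l)/r$, while a coefficient of $x_0$ needs rate $M/r$ to reach zero in $r$ equal steps. The lower bound holds with either rate, and we use nothing else about the rate.}

\subsection{One Key Lemma}
Define two levels $\gamma\ge\gamma_0$ by
\[
\gamma:=\alpha+\adel+2.8\lambda,\qquad \gamma_0:=\adel+1.4\lambda.
\]

\begin{lemma}[One iteration]
\label{onestep}
Assume (\ref{standing}), $\adel\ge1.4\lambda$ and $|\Tdet\cup N|\le K$.
\begin{enumerate}
\item Every $i$ with $|x_i|>\gamma$ belongs to $\tT$.
\item If $N\subseteq\Tdet$ and $|x_i|>\gamma_0$ for all $i\in N$, then $\tT=N$.
\end{enumerate}
\end{lemma}

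See Appendix \ref{app_key} for the proof.

\subsection{The Main Result}
The hypotheses involve the following constants from \cite{lscs}. Let $S_*$ be the largest $S$ with $\delta_S<1/2$, and let $S_{**}$ be the largest $S$ with $\delta_{2S}+\theta_{S,2S}<1$. Put $\eps:=\sqrt n\lambda/\|A\|_1$ and, for $1\le s\le S_{**}$,
\begin{align*}
C_2(s)&:=\frac{48}{(1-\delta_{2s}-\theta_{s,2s})^2},\\
C_3(s)&:=8+\frac{24\,\theta_{s,2s}^2}{(1-\delta_{2s}-\theta_{s,2s})^2},\\
C'(S,s)&:=C_2(s)s\lambda^2+4C_3(s)(S/s)\eps^2,\\
C''(S,s)&:=8C_3(s)S.
\end{align*}
For ease of comparison we list all the original conditions with their original numbers, including those that we do not need.

\begin{theorem}[LS-CS stability; Theorem 2 of \cite{lscs}]
\label{main}
Assume Signal Model \ref{model}. Let $d_0,f\ge0$ be integers, and put
\[
D:=d_0+S_a,\qquad K:=S_0+fD.
\]
Suppose that the following hold.
\begin{enumerate}
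\item {\em (initialization)} $\Nhat_0=N_0$.
\item {\em (thresholds)} $\adel=2\eps$, and $\alpha$ is such that at most $f$ false detections occur at each time.
\item {\em (measurements)}
\begin{enumerate}
\item $\|w_t\|_\infty\le\lambda/\|A\|_1$, $S_a\le S_{**}$ and $K\le S_*$;
\item $2\theta_{K,S_a}^2S_aC''(K,S_a)<1$.
\end{enumerate}
\item {\em (increasing coefficients)} For each $j$, order the rates in $\add(j)$ as $a_{(1)}\ge\dots\ge a_{(S_a)}$. Put $a_{(S_a+1)}:=0$ and $b_{i,l}:=\min(M,(d_0+i)a_{(l)})$. For $i=1,\dots,S_a$,
\begin{enumerate}
\item with $S=S_0+f(d_0+i-1)$,
\[
b_{i,i}^2>\max_{1\le s\le S_a-i+1}\frac{2\alpha^2+2C'(S,s)}{1-2\theta_{S,s}^2\,s\,C''(S,s)};
\]
\item with $S=S_0+f(d_0+i)$ and $s=S_a-i$,
\[
b_{i,i}^2>2\adel^2+8\eps^2+16\theta_{S,s}^2\,s\,b_{i,i+1}^2.
\]
\end{enumerate}
\item {\em (constant coefficients)}
\begin{align*}
M_{\min}^2>{}&2\adel^2+8\eps^2\\
&+16\theta_{K,S_a}^2S_a\min(M,D\max_l a_l)^2.
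\end{align*}
\item {\em (decreasing coefficients)} $M_{\min}^2>r^2(2\adel^2+4\eps^2)$.
\item {\em (period length)} $d\ge D+r$.
\end{enumerate}
Then,
\begin{enumerate}
\item at all $t\ge1$,
\[
|\tDelta|,|\Delta|\le S_a,\quad |\tDelta_e|,|\Delta_e|\le fD,\quad |\tT|,|T|\le K,
\]
except that, if $f=0$, then $|\Delta_e|=S_a$ at the removal times $t=jd$;
\item $\Nhat_t=N_t$ for all $t\in[t_j+D-1,\,t_{j+1}-1]$ and all $j$, so that $\xhat_t$ is then the LS estimate on the true support.
\end{enumerate}
\end{theorem}

We prove this in Appendix \ref{app_thm}.

\begin{remark}
The exception for $f=0$ is missing in \cite{lscs}, but it is forced by the second conclusion. That conclusion gives $T=N_{t-1}$ at $t=jd$, and hence $\Delta_e=\rem(j)$, which is not empty. In every other respect the statement is that of \cite{lscs}.
\end{remark}

The proof also gives time-invariant error bounds (see Appendix \ref{app_cor}).

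\begin{corollary}
\label{cor}
Under the conditions of Theorem \ref{main}, at all $t\ge1$,
\[
\|x_t-\xres\|_\infty\le2.8\lambda,\qquad \|x_t-\xhat_t\|_\infty\le\gamma.
\]
The second bound improves to $1.4\lambda$ whenever $\Nhat_t=N_t$.
\end{corollary}

\subsection{Discussion and Extensions}
The proof never uses conditions 4b and 5, condition 4a for $i<S_a$, or the bound $K\le S_*$. More generally, the induction works for {\em any} integer delay $1\le D\le d-r$, even one smaller than $S_a$, with $|\Delta_e|=S_a$ at removal times. It needs only exact initialization, at most $f$ false detections at each time, $\adel\ge1.4\lambda$, assumption (\ref{standing}) with $K=S_0+fD$, and the magnitude bounds (\ref{large}) and (\ref{decr}) below.

The proof also shows how strong condition 3b is. It implies $\mu_1(K)\le1/11$, so Lemma \ref{errs} with $T=\emptyset$ says that CS applied directly to $y_t$ already has entrywise error at most $2.8\lambda$. Moreover, if $3S_0\le m$, the matrices $A_U'A_U-I$ and $A_U'A_V$ that define $\delta_{2S_0}$ and $\theta_{S_0,2S_0}$ have absolute row and column sums at most $2/11$. Hence $\delta_{2S_0}+\theta_{S_0,2S_0}\le4/11$ and $S_0\le S_{**}$. So condition 3b is not weaker than the usual requirement for CS, contrary to what is suggested in \cite[Sec.~IV-D]{lscs}.

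This last comment concerns only the hypotheses of the stability theorem. It does not affect the experiments in \cite{lscs}, or the single-time $\ell_2$ bound \cite[Theorem 1]{lscs}. That bound holds without condition 3b, and we neither use nor reprove it.

\section{Conclusions}
\label{sec_conc}
We proved the LS-CS stability theorem from one diagonal dominance inequality and a count of false detections. Under its hypotheses, large coefficients are recovered regardless of earlier misses. The past matters only for limiting the extras and for retaining the decreasing coefficients. Our argument does not address stability for matrices on which CS alone fails; that would need a hypothesis other than condition 3b.

\appendix

\subsection{Error Bounds: Proofs of Lemmas \ref{peak} and \ref{errs}}
\label{app_err}

{\em Proof of Lemma \ref{peak}: }
Among the numbers $|A_i'A_l|$, $l\ne i$, the $K$ largest (or all, if there are fewer) sum to at most $1/11$. Each remaining one is therefore at most $1/(11K)$. Since $A_i'A_i=1$,
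\[
|A_i'Av|\ge|v_i|-\frac{\|v\|_\infty}{11}-\frac{\|v\|_1}{11K}\ge\frac{8}{11}\|v\|_\infty .
\]
Finally, $11/8<1.4$. $\blacksquare$

{\em Proof of Lemma \ref{errs}: }
1) The vector $\beta:=x-\xinit$ vanishes outside $V:=T\cup N$. It is feasible for (\ref{ds}), because $\tilde y-A\beta=w$. Let $h:=\hat\beta-\beta=\xres-x$. Feasibility of $\beta$ and $\hat\beta$ gives $\|A'Ah\|_\infty\le2\lambda$. Optimality of $\hat\beta$ gives
\[
\|\beta\|_1\ge\|\beta+h\|_1\ge\|\beta\|_1-\|h_V\|_1+\|h_{V^c}\|_1 ,
\]
so $\|h\|_1\le2\|h_V\|_1\le2K\|h\|_\infty$. Now apply Lemma \ref{peak} to $h$.

2) The vector $e:=\LS(U)-x$ has at most $K$ nonzero entries. Pick $i$ with $|e_i|=\|e\|_\infty$. If $i\notin U$, then $|e_i|=|x_i|\le\|x_{N\setminus U}\|_\infty$. If $i\in U$, the normal equations give $A_i'Ae=A_i'w$, and Lemma \ref{peak} gives $\|e\|_\infty\le1.4\lambda$. $\blacksquare$

\subsection{LS-CS Stability: Proof of Lemma \ref{onestep}}
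\label{app_key}
Since $T\subseteq\Tdet$, part 1 of Lemma \ref{errs} applies. It shows that every $i\notin\Tdet$ has $|x_i|\le\alpha+2.8\lambda$. Part 2 with $U=\Tdet$ then gives $\|x-\xdet\|_\infty\le\alpha+2.8\lambda$. So (\ref{del}) keeps every $i$ with $|x_i|>\gamma$.

If $N\subseteq\Tdet$, part 2 gives $\|x-\xdet\|_\infty\le1.4\lambda\le\adel$. So (\ref{del}) discards every $i\notin N$ and keeps every $i$ with $|x_i|>\gamma_0$. $\blacksquare$

\subsection{LS-CS Stability: Proof of Theorem \ref{main}}
\label{app_thm}

\subsubsection{What the conditions give}
The columns of $A$ have unit norm, so $\|A\|_1\le\sqrt n$ and $\lambda\le\eps$. Hence $\adel=2\eps\ge1.4\lambda$, $\gamma\le\alpha+4.8\eps$ and $\gamma_0\le3.4\eps$.

By condition 3a, $\|A'w\|_\infty\le\|A\|_1\|w\|_\infty\le\lambda$. Since $C_3\ge8$, condition 3b gives $128K\theta_{K,S_a}^2<1$. In (\ref{theta}), take $U=J$, $V=\{i\}$, $c_2=1$ and $c_1$ the sign vector of $A_J'A_i$. This gives
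\[
\mu_1(K)\le\sqrt K\,\theta_{K,S_a}<1/\sqrt{128}<1/11 .
\]
So (\ref{standing}) holds at all times.

Take $i=S_a$ in condition 4a, so that $s=1$ and $1\le S\le K$. The denominator lies in $(0,1]$, by condition 3b and because $\theta$ and $C''$ are non-decreasing. Also $C'(S,1)\ge32\eps^2$. The right side is thus at least $2\alpha^2+64\eps^2\ge(\alpha+4.8\eps)^2\ge\gamma^2$. Since $a_{(S_a)}$ is the smallest rate in $\add(j)$,
\begin{equation}
\min(M,Da_l)>\gamma\quad\text{for all $j$ and all } l\in\add(j).
\label{large}
\end{equation}
As $D\le d$, every constant coefficient exceeds $\gamma$ in magnitude, and so does every coefficient of $\add$ from step $D$ on. Lastly, condition 6 gives
\begin{equation}
M_{\min}/r>\sqrt{12}\,\eps\ge\gamma_0,\quad\text{so that}\quad M_{\min}/r>\gamma_0 .
\label{decr}
\end{equation}

\subsubsection{Induction over periods}
Suppose that the support estimate is exact just before period $j$. For $j=1$ this is condition 1.

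{\em Steps $1,\dots,D$.} Since $D\le d-r$, the support is a fixed set $N$ of size $S_0$, and no coefficient is decreasing. The estimate starts inside $N$, and an index outside $N$ can enter it only as a false detection. So throughout these steps
\[
|\tDelta_e|\le|\Tdet\setminus N|\le fD,\qquad |\tT|\le|\Tdet\cup N|\le K .
\]
By (\ref{large}) and part 1 of Lemma \ref{onestep}, $\tDelta\subseteq\add$, and so $|\tDelta|\le S_a$. At step $D$ all coefficients in $N$ exceed $\gamma$. Part 1 then gives $N\subseteq\tT\subseteq\Tdet$, and part 2 gives $\tT=N$.

{\em Steps $D+1,\dots,d$.} Suppose that the previous estimate is exact. Nothing is added to the support, so $N_t\subseteq N_{t-1}=T\subseteq\Tdet$ and $|\Tdet|\le S_0+f\le K$. By (\ref{large}) and (\ref{decr}), all nonzero coefficients exceed $\gamma_0$. Part 2 of Lemma \ref{onestep} gives $\tT=N_t$.

The estimate is therefore exact at steps $D,\dots,d$, which closes the induction. This proves the second conclusion and the bounds on $\tDelta$, $\tDelta_e$ and $\tT$.

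\subsubsection{The sets $T$, $\Delta$, $\Delta_e$}
We have $|T|=|\Nhat_{t-1}|\le K$. At step 1, $\Delta=\add$. At the other steps nothing is added, so $\Delta$ lies in the previous $\tDelta$. At step $d$, $\Delta_e=\rem$, because $d-1\ge D$; and $|\rem|=S_a\le fD$ if $f\ge1$. At the other steps nothing is removed, so $\Delta_e$ lies in the previous $\tDelta_e$. $\blacksquare$

\subsection{LS-CS Stability: Proof of Corollary \ref{cor}}
\label{app_cor}
We showed that $|\Tdet\cup N_t|\le K$ at all $t\ge1$, and $\Tdet$ contains both $T$ and $\tT$. By Lemma \ref{onestep}, $\|x_{N\setminus\tT}\|_\infty\le\gamma$. Now apply both parts of Lemma \ref{errs}, with $U=\tT$. $\blacksquare$

\end{document}
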